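\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{A short proof of the refined Chabauty--Coleman bound for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balakrishnan and Caro bounded the number of rational points on the surface $W_2=C+C$, where $C/\Q$ is a hyperelliptic curve of genus $3$ whose Jacobian has rank at most one. We give a short proof of their bound by differentiating an equation of $W_2$ along an invariant vector field. The intersection number $W_2^3=6$ then replaces both the Caro--Pasten theorem on overdetermined differential equations and the point-by-point computations of the original proof.
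\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth projective curve $C/\Q$ of genus $g\ge2$ with Jacobian $J$. When $J(\Q)$ has rank less than $g$, Coleman \cite{Coleman} showed that
\[
\#C(\Q)\le \#C(\F_p)+2g-2
\]
for each prime $p>2g$ of good reduction. His proof bounds the rational points in a residue disk by an order of vanishing modulo $p$, and controls the sum of these orders by the degree of a line bundle.

Caro and Pasten \cite{CP} obtained a bound of this shape for smooth hyperbolic surfaces in abelian varieties of rank at most one. For the symmetric square of a plane quartic, it applies to primes $p\ge521$. Earlier, Siksek \cite{Siksek} had given a criterion that can determine the rational points on a given symmetric power.

When $C$ is hyperelliptic of genus $3$, its symmetric square contains a $\PP^1$. Contracting this line gives the singular surface $W_2=C+C\subset J$, whose nonzero rational points account for the unexpected quadratic points of $C$. Balakrishnan and Caro \cite[Theorem 1.1]{BC} established the following bound, and our purpose is to give a simpler proof of it.

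\begin{theorem}[Balakrishnan--Caro]\label{main}
Let $C/\Q$ be a genus $3$ hyperelliptic curve with an odd degree model, and assume that $J(\Q)$ has rank $0$ or $1$. If $C$ has good reduction at a prime $p\ge11$, and no elliptic curve over $\F_p^{\rm alg}$ lies on the reduction of $W_2$, then $W_2(\Q)$ is a finite set and
\[
\#W_2(\Q)\le \#W_2(\F_p)+2p+12\sqrt p+7.
\]
\end{theorem}

The proof in \cite{BC}, which is the only earlier one we know, rests on the theorem of Caro and Pasten on overdetermined $\omega$-integrality \cite[Theorem 4.4]{CP}. That theorem bounds the contribution of a residue disk in terms of the branches of a curve $D$ on the reduction of $W_2$. To apply it, one normalizes $D$ and computes orders of differentials at each type of smooth and singular point.

We need neither that theorem nor those computations. Let $\theta$ be a local equation of $W_2$, and let $\partial$ be an invariant vector field in the $p$-adic direction of $J(\Q)$. The number of rational points in a residue disk is bounded by the least $n$ for which $\partial^n\theta$ is nonzero there modulo $p$. The curve $D$ is given by $\theta=\partial\theta=0$, and the first derivative of $\theta$ that does not vanish along $D$ has exactly $W_2^3=6$ zeros on it, counted with multiplicity. As in Coleman's proof, one degree controls all the disks at once, including the disk at the singular point of $W_2$.

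Several ingredients come from earlier work. Restricting $\theta$ to a one-parameter subgroup is the strategy of \cite{CP}, where it is traced to Flynn \cite{Flynn}, and Lemma \ref{disk} is a variant of \cite[Proposition 9.14]{CP}. The curve $D$ appears in \cite{CP} as the divisor of a $2$-form and is classified in \cite[\S3.1]{BC}. We rederive what we need of this classification in a more convenient coordinate, using the Gauss map as in Andreotti \cite{Andreotti}. Repeated differentiation followed by a degree count is the usual method for multiplicity estimates on group varieties (see \cite{Philippon,Binyamini}), and the scheme $\theta=\partial\theta=0$ is familiar from work on Novikov's conjecture \cite{AD}. No result of \cite{BC} or \cite{CP} is assumed.

In Section 2, we recall the standard facts that we use and bound the number of points in one residue disk. In Section 3, we describe $D$, count the zeros of the next derivative, and deduce Theorem \ref{main}.

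\section{A Chabauty--Coleman bound on residue disks}

We keep the hypotheses of Theorem \ref{main} throughout, and put $k=\F_p^{\rm alg}$.

\subsection{The surface and its reduction}\label{surface}
Write $\iota$ for the hyperelliptic involution and $\infty$ for the Weierstrass point at infinity, so that $W_2$ is the image of
\[
\psi\colon C^2\to J,\qquad (P_1,P_2)\mapsto[P_1+P_2-2\infty].
\]
The reduction of $C$ is again hyperelliptic with pencil $|2\infty|$, by semicontinuity. The following facts hold for $C$ and for its reduction; see \cite[\S\S2, 5, 6]{Milne} and \cite[\S16]{Mumford}.
\begin{itemize}
\item[(a)] Each map $P\mapsto[P-Q]$ embeds $C$ in $J$. Pullback identifies the invariant $1$-forms on $J$ with $H^0(C,\Omega^1)$, independently of $Q$.
\item[(b)] The fiber $\psi^{-1}(0)$ consists of the pairs $(P,\iota P)$, and $C^{(2)}\to W_2$ is an isomorphism over $W_2\setminus\{0\}$. Hence $W_2\setminus\{0\}$ is smooth, and $\psi\colon C^2\to W_2$ is \'etale wherever $P_2\notin\{P_1,\iota P_1\}$.
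\item[(c)] The surface $W_2$ is a theta divisor, so $W_2^3=3!=6$.
\end{itemize}

Let $\cJ/\Z_p$ be the abelian scheme extending $J$. It is regular, so the closure $\cW$ of $W_2$ in $\cJ$ is a Cartier divisor, flat over $\Z_p$. Since $\psi$ extends to the smooth proper model of $C^2$, the special fiber of $\cW$ is $mW$ for some $m\ge1$, where $W$ is the surface $C+C$ of the reduced curve. Intersection numbers are constant in the family, so (c) gives $m=1$. Thus $W$ is the reduction of $W_2$, and $W_2(\F_p)$ means $W(\F_p)$.

\subsection{Derivatives along the Mordell--Weil group}
For $z\in\cJ(\F_p)$, let $U_z\subset J(\Q_p)$ be its residue disk. As $p$ is odd, the exponential of the formal group is a group isomorphism $p\Lie\cJ\to U_0$, where $\Lie\cJ\cong\Z_p^3$ \cite[Ch.~III, \S7]{Bourbaki}. So $J(\Q)\cap U_0$ is finitely generated and torsion-free of rank at most one, hence cyclic. We may therefore fix $\partial\in\Lie\cJ$, nonzero modulo $p$, such that
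\begin{equation}\label{line}
J(\Q)\cap U_0\subset\{\exp(ps\partial):s\in\Z_p\}.
\end{equation}
We regard $\partial$ as an invariant derivation of $\OO_{\cJ}$. Its reduction, also written $\partial$, is a nowhere vanishing vector field on the special fiber.

Let $v$ be the $p$-adic valuation, and let $\Z_p\langle s\rangle$ be the ring of power series over $\Z_p$ whose coefficients tend to zero. Recall that $v(j!)\le(j-1)/(p-1)$ for $j\ge1$. For $R\in U_z$ and $g\in\OO_{\cJ,z}$, we have Taylor's formula
\begin{equation}\label{taylor}
g\bigl(R+\exp(ps\partial)\bigr)=\sum_{j\ge0}\frac{p^j}{j!}\,(\partial^jg)(R)\,s^j\qquad(s\in\Z_p).
\end{equation}
Indeed, by invariance we may take $R=0$ and expand $g$ over $\Z_p$ in the coordinates of the formal group. The identity holds in $\Q_p[[s]]$, because $\exp(t\partial)$ is the formal integral curve of $\partial$. Applied to the coordinates themselves, it shows that those of $\exp(ps\partial)$ lie in $p\Z_p\langle s\rangle$. Their substitution into $g$ therefore converges in $\Z_p\langle s\rangle$ and commutes with evaluation at $s\in\Z_p$.

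\begin{definition}
For $z\in W(k)$ and a local equation $\theta$ of $W$ at $z$, let
\[
n(z)=\inf\{j\ge1:(\partial^j\theta)(z)\ne0\}.
\]
By the Leibniz rule, this does not depend on the choice of $\theta$.
\end{definition}

We use Strassmann's theorem \cite[Ch.~4]{Cassels}: a nonzero series $\sum c_js^j\in\Z_p\langle s\rangle$ has at most $N$ zeros in $\Z_p$, where $N$ is the largest index at which $v(c_j)$ is minimal.

\begin{lemma}\label{disk}
Let $z\in W(\F_p)$ satisfy $n(z)\le p-2$. Then $W_2(\Q)\cap U_z$ has at most $n(z)$ elements, and at most $n(z)-1$ if $z=0$.
\end{lemma}

\begin{proof}
We may assume that there is a point $R\in W_2(\Q)\cap U_z$. Let $\theta$ be a local equation of $\cW$ at $z$, and let $h(s)=\sum c_js^j$ be the series \eqref{taylor} for $g=\theta$. By \eqref{line}, every point of $W_2(\Q)\cap U_z$ equals $R+\exp(ps\partial)$ for a zero $s\in\Z_p$ of $h$. Put $n=n(z)$. Then $v(c_n)=n$, while $v(c_j)\ge j>n$ for $n<j<p$, and
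\[
v(c_j)\ge j-\frac{j-1}{p-1}\ge p-1>n\qquad\text{for }j\ge p.
\]
So $h$ has at most $n$ zeros.

If $z=0$, take $R=0$. For every geometric point $Q$ of $C$, the curve $P\mapsto[P-Q]=\psi(P,\iota Q)$ lies in $W_2$. Hence the invariant form with value $d\theta$ at $0$, viewed on $C$, vanishes at every $Q$ and is zero. Thus $c_0=c_1=0$. The series $h(s)/s$ then has the same zeros as $h$, and by Strassmann's theorem there are at most $n-1$ of them.
\end{proof}

\section{Computations modulo \texorpdfstring{$p$}{p}}

Until the proof of Theorem \ref{main}, the letters $C$ and $J$ denote the reductions modulo $p$. Components and local rings are taken over $k$.

If $\theta$ is a local equation of $W$ and $g$ is a unit, then $\partial(g\theta)=g\,\partial\theta$ on $W$. So the functions $\partial\theta$ glue to a section of $\OO_J(W)|_W$. Its zero scheme
\[
D=\{\theta=\partial\theta=0\}
\]
is defined over $\F_p$, and $n(z)=1$ at the points of $W$ outside $D$.

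\subsection{Classification of \texorpdfstring{$D$}{D}}
We say that $\partial$ is \emph{tangent} to an integral curve $E\subset J$ if it preserves the maximal ideal of the local ring $\OO_{J,E}$ at the generic point of $E$. We will use the Weil bound in the form
\begin{equation}\label{weil}
\#X(\F_p)\le p+1+2p_a(X)\sqrt p,
\end{equation}
valid for any geometrically integral projective curve $X/\F_p$ of arithmetic genus $p_a(X)$ \cite{AP}.

\begin{lemma}\label{curve}
The scheme $D$ is a Cohen--Macaulay curve with $W\cdot D=6$. Its components all have the same multiplicity $a\in\{1,2\}$, the field $\partial$ is tangent to none of them, and
\begin{equation}\label{count}
a\cdot\#D(\F_p)\le 2(p+1+6\sqrt p).
\end{equation}
\end{lemma}

\begin{proof}
For any coordinate $x$ on $C/\iota\cong\PP^1_k$, we can write $C$ as $y^2=f(x)$ with $f$ squarefree of degree $7$ or $8$. The regular differentials are the forms $q(x)\,dx/y$ with $\deg q\le2$. Let $V$ be the two-dimensional space of those that annihilate $\partial$. If $\partial$ is tangent to a curve $E$, then it spans the generic tangent line of $E$, so every form in $V$ restricts to zero on the smooth locus of $E$.

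The Gauss map $W\setminus\{0\}\to\PP H^0(C,\Omega^1)$ sends $z$ to the invariant form whose value at $z$ is $d\theta$. By definition, $D\setminus\{0\}$ is the scheme-theoretic preimage of the line $\PP V$. At $z=\psi(P_1,P_2)$, this form vanishes at $P_1$ and $P_2$, because $W$ contains $\psi(C\times P_2)$ and $\psi(P_1\times C)$. Writing $P_i=(x_i,y_i)$, we see that it is proportional to
\begin{equation}\label{gauss}
(x-x_1)(x-x_2)\,\frac{dx}{y}
\end{equation}
when $x_1\ne x_2$. By continuity, this holds on all of $C^2\setminus\psi^{-1}(0)$, where we read \eqref{gauss} homogeneously at infinity. Hence $D\ne W$. So $D$ is locally a complete intersection curve in $J$, and in particular Cohen--Macaulay, with $W\cdot D=W^3=6$.

Let $Z$ be the divisor on $C^2$ defined by the condition that \eqref{gauss} lies in $V$. It is the pullback of $D$ away from $\psi^{-1}(0)$. In both cases below, no component of $Z$ lies in the locus $x_1=x_2$. By \S\ref{surface}(b), the components of $D$ are then the images of those of $Z$, with the same multiplicities. We view $V$ as a pencil of degree $2$ on $\PP^1$ and choose $x$ to suit it.

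\smallskip
\noindent\textbf{Case I:} \emph{the pencil has a base point.} Place it at $x=0$, and let $P+\iota P$ be the fiber of $C$ above it. Then $V=\langle x,x^2\rangle\,dx/y$, and $Z$ is given by $x_1x_2=0$. Therefore
\[
D=\psi(C\times P)+\psi(C\times\iota P)
\]
as a cycle, so $a=2$ if $P=\iota P$ and $a=1$ otherwise. The components are translates of $C$, on which no nonzero invariant form vanishes identically. So $\partial$ is not tangent to them.

If $P\in C(\F_p)$, then $a\cdot\#D(\F_p)\le2\#C(\F_p)$, and \eqref{weil} gives \eqref{count}. Otherwise Frobenius exchanges $P$ and $\iota P$, since $V$ is defined over $\F_p$. A nonzero point of $D(\F_p)$ would come from an $\F_p$-rational effective divisor of degree $2$ containing one of these points, and hence both. But $\psi(P,\iota P)=0$, so $D(\F_p)=\{0\}$ and \eqref{count} again holds.

\smallskip
\noindent\textbf{Case II:} \emph{the pencil has no base point.} It then defines a double cover $\PP^1\to\PP^1$, which has two ramification points since $p$ is odd. Taking these as the zero and pole of $x$ gives $V=\langle1,x^2\rangle\,dx/y$. Now $Z$ is given by $x_1+x_2=0$, so it is the finite flat, generically \'etale cover
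\[
y_1^2=f(x_1),\qquad y_2^2=f(-x_1)
\]
of the $x_1$-line. In particular, $a=1$.

The polynomial $f$ is not even. For if $f(x)=F(x^2)$, then $C$ is a double cover of the genus one curve $y^2=F(u)$. The fibers $(x,y)+(-x,y)$ give a nonconstant map from this curve to $W$, whose image is an elliptic curve, contrary to hypothesis. Consequently $y_1-y_2$ vanishes on no component of $Z$. The form $dx/y\in V$ pulls back to $(1/y_1-1/y_2)\,dx_1$ on $Z$, so $\partial$ is tangent to no component of $D$.

The cover $Z$ is irreducible unless $f(x)f(-x)$ is a square in $k(x)$. As $f$ is squarefree and not even, this happens only when $f$ is odd. In that case the two components $y_2=\pm\sqrt{-1}\,y_1$ are exchanged by swapping $P_1$ and $P_2$, so they have the same image. Thus $D$ is always irreducible. Being Cohen--Macaulay and generically reduced, it is integral. By adjunction, its dualizing sheaf is $\OO_J(2W)|_D$, of degree $12$, so $p_a(D)=7$. Since $2\sqrt p\le p+1$, \eqref{weil} gives
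\[
\#D(\F_p)\le p+1+14\sqrt p\le2(p+1+6\sqrt p).\qedhere
\]
\end{proof}

\subsection{Bounding \texorpdfstring{$n(z)$}{n(z)}}
We now treat all points of $D$ together, whether or not they are singular.

\begin{proposition}\label{six}
There are integers $\ell(z)\ge0$, for $z\in D(k)$, such that
\[
n(z)\le 1+a+\ell(z)\qquad\text{and}\qquad\sum_{z\in D(k)}\ell(z)=6.
\]
\end{proposition}

\begin{proof}
Let $E$ be a component of $D$, with its reduced structure. As $W$ is smooth at the generic point of $E$, the maximal ideal of $\OO_{J,E}$ has the form $(\theta,u)$. By Lemma \ref{curve}, we have $(\theta,\partial\theta)=(\theta,u^a)$, and $\partial u$ is a unit. Put $I_j=(\theta,\partial\theta,\dots,\partial^j\theta)$. By the Leibniz rule, $I_{j+1}$ is generated by any set of generators of $I_j$ together with their derivatives. Since $a<p$, induction gives
\[
I_j=(\theta,u^{a+1-j})\qquad(1\le j\le a+1).
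\]
So $\theta,\dots,\partial^a\theta$ vanish on $E$, while $\partial^{a+1}\theta$ does not. It follows that $\partial^{a+1}(g\theta)=g\,\partial^{a+1}\theta$ on $E$ for every unit $g$. Hence the functions $\partial^{a+1}\theta$ glue to a nonzero section of $\OO_J(W)|_E$, whose zero scheme has length $W\cdot E$.

For $z\in D(k)$, choose a local equation $\theta$ at $z$ and set
\[
\ell(z)=\dim_k\OO_{J,z}/(\theta,\partial\theta,\partial^{a+1}\theta).
\]
On a Cohen--Macaulay curve, the colength of a function vanishing on no component is the sum of its colengths on the components, weighted by their multiplicities \cite[Lemma A.2.7]{Fulton}. Therefore
\[
\sum_z\ell(z)=a\sum_E\sum_{z\in E(k)}\dim_k\OO_{E,z}/(\partial^{a+1}\theta)=a\sum_E W\cdot E=W\cdot D=6.
\]

Finally, fix $z$ and put $\ell=\ell(z)$. Since $\ell\le6<p$, we can define
\[
T\colon\OO_{J,z}\to k[t]/(t^{\ell+1}),\qquad g\mapsto\sum_{j=0}^{\ell}(\partial^jg)(z)\,\frac{t^j}{j!}.
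\]
This is a $k$-algebra homomorphism by the Leibniz rule, and it is surjective because $\partial$ does not vanish at $z$. If $n(z)>1+a+\ell$, then $T$ kills $\theta$, $\partial\theta$ and $\partial^{a+1}\theta$. An algebra of dimension $\ell$ would then surject onto one of dimension $\ell+1$, which is impossible.
\end{proof}

It remains to add up the local bounds.

\begin{proof}[Proof of Theorem \ref{main}]
We have $n(z)=1$ outside $D$, and Proposition \ref{six} gives $n(z)\le1+2+6\le p-2$ on $D$. So Lemma \ref{disk} applies to every $z\in W(\F_p)$. Combining it with Proposition \ref{six} and \eqref{count}, we obtain
\begin{align*}
\#W_2(\Q)&\le-1+\sum_{z\in W(\F_p)}n(z)\\
&\le-1+\#W_2(\F_p)+a\cdot\#D(\F_p)+6\\
&\le\#W_2(\F_p)+2p+12\sqrt p+7.\qedhere
\end{align*}
\end{proof}

\begin{remark}
Since $U_0$ is open and the right side of \eqref{line} is compact, \eqref{line} also holds for the $p$-adic closure $\overline{J(\Q)}$. So, as in \cite{BC}, the bound applies to the larger set $W_2(\Q_p)\cap\overline{J(\Q)}$.
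\end{remark}

\end{document}
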